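# Exact Limits On Cosmology In Horava-Witten M-Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homogeneous cosmology in the five dimensional reduction of Horava-Witten M-theory is examined without expanding in the matter density or in the velocities of the moduli. Shape moduli and bulk 5-branes are included. It is found that exactly static moduli require $\rho+p=0$ on every expanding brane, so that even radiation, which is allowed at first order, is excluded. For time dependent moduli, an exact Friedmann inequality relating all the branes is derived when one orbifold plane has positive tension. It shows that non-relativistic matter with masses proportional to $V^s$, $-1\le s<1/2$, prevents the Calabi-Yau volume $V$ from settling. If such matter lies on the positive tension plane and the shape moduli converge, $V$ grows there at least as an explicit power of the scale factor. For $s\ge-1/6$ this power equals that of the known first order scaling solution.

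---

Since the work of Ref. [1] it has been known that a brane need not obey the Robertson-Walker-Friedmann (RWF) equations. For Horava-Witten (H-W) theory [2] reduced to five dimensions [3], Arnowitt, Dent and Dutta [4] imposed the boundary conditions on both orbifold planes, to first order in the matter density. They found that static moduli admit radiation but not non-relativistic matter (dust). They left open whether time dependent moduli could restore the RWF cosmology, and their longer analysis [5] did not decide this.

Time dependent moduli have been treated in approximation. Ellwanger [6] found particular first order power law solutions, with the matter on the two planes related. In the moduli space approximation [7,8], which discards the massive bulk modes and higher powers of the velocities, dust is seen to drive the moduli [7]. Exact solutions are known for special bulk geometries [9]. None of these results constrains the general solution of the nonlinear 5D equations.

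We give such constraints here. Sec. 2 settles the static case to all orders, adapting a method used in Ref. [10] for a bulk ideal fluid. Secs. 3 and 4 allow arbitrary time dependence, bulk waves included. The main tool is a mass function that increases across the orbifold. The idea comes from the monotonicity of the Misner-Sharp mass [11] and from the use of the superpotential in the positive energy theorem for H-W spacetimes [12]. What is new is the form of this function, which remains monotone with shape moduli and 5-branes, and the bounds that follow from it.

## 1. The Five Dimensional Theory

We retain the volume modulus $V=e^\phi$ and any number of shape moduli $\psi$ with a positive definite kinetic metric, and write $\Phi=(\phi,\psi)$. The bulk action of Ref. [3] has the form

$$S=\frac{M^3}{2}\int\sqrt{-g}\,\Big[R-\tfrac12(\partial\phi)^2-\tfrac12|\partial\psi|^2-U\Big],\tag{1}$$

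$$U=6W^2+18|\nabla W|^2,\qquad W=w(\psi)/V,\tag{2}$$

where $\nabla$ is the gradient with respect to $\psi$. The plane at $y=0$, labelled $-$, has tension $-6M^3W$. The other plane, labelled $+$, has tension $6M^3W$. Across a 5-brane $W$ drops by an amount proportional to its positive tension. The model of Ref. [4] has no $\psi$ and $w=\alpha/2$. The metric is

$$ds^2=-n^2dt^2+a^2d\Sigma_k^2+b^2dy^2,\qquad A\equiv\ln a,\tag{3}$$

where $d\Sigma_k^2$ has constant curvature $k$ and all fields depend on $t$ and $y$.

Each brane may carry radiation and finitely many species $j$ of dust, with non-negative densities. A species whose mass varies as $V^{s_j}$ has

$$\rho_j\propto V^{s_j}a^{-3},\qquad \sigma\equiv\partial\rho/\partial\phi=\sum_js_j\rho_j .\tag{4}$$

The density $\rho_{nr}e^{-\phi}$ of Refs. [4,5] has $s=-1$. Quanta whose mass squared comes from their $V^{-1}$ superpotential term have $s=-1/2$.

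We measure $\rho$ and $p$ in units of $6M^3$ on the planes and $3M^3$ on the 5-branes. Let $\perp$ denote the unit normal derivative and $[\ ]$ the jump across a brane, both toward increasing $y$. The boundary conditions are

$$[A_\perp-W]=-\rho,\quad[(\ln n)_\perp-W]=2\rho+3p,\quad[\phi_\perp-6W]=6\sigma,\quad[\psi_\perp+6\nabla W]=0.\tag{5}$$

At the two planes the bracketed quantities count as zero outside the interval. (The sign of the $\sigma$ term follows from the action and agrees with Eq. (3) of Ref. [4] at $y=0$. The linearized Eq. (5) there has the opposite sign, which does not affect its conclusion.)

## 2. Static Solutions Of The 5D Equations

As in Refs. [4,5], a solution is static if $\Phi$ and $b$ depend only on $y$ and the branes are at fixed $y$. We may then set $b=1$. In this section $k$, the matter, and the bulk and brane potentials are arbitrary. We assume only that $\Phi$ is not constant on any interval of $y$. For Eq. (2) with $U>0$ this is automatic, since $\Box\phi=-2U$.

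The $G_{ty}$ equation, the scalar equations contracted with $\Phi'$, and the $G_{tt}$ equation are

$$\dot a'=\frac{n'}{n}\dot a,\qquad \tfrac12(|\Phi'|^2)'+(\ln na^3)'|\Phi'|^2=U',\qquad (a^2)''+2E a^2=2\Big(\frac{\dot a^2}{n^2}+k\Big),\tag{6}$$

where a prime means $\partial_y$ and $E(y)=|\Phi'|^2/12+U/6$.

Consider a small rectangle on which $\dot a\ne0$ and $\Phi'\neq0$. The first equation gives $\dot a=n\beta(t)$. The second shows that $(\ln na^3)'$ is independent of $t$, so $na^3=F(y)^2T(t)$ with $F>0$. Hence $\partial_ta^4=4F^2T\beta$, and

$$a^2=FX^{1/2},\qquad X=\tau(t)+g(y),\qquad\dot\tau=4T\beta\ne0 .$$

The third equation becomes

$$(F''+2EF)X^{1/2}+\big(F'g'+\tfrac12Fg''\big)X^{-1/2}-\tfrac14Fg'^2X^{-3/2}=2(\beta^2+k).\tag{7}$$

Suppose $g'\neq0$ somewhere. Choose two points with $g'\ne0$ and $g(y_1)<g(y_2)$. The right side of Eq. (7) is independent of $y$, so the left sides at $y_1$ and $y_2$ agree on an interval of $\tau$. Both are analytic for $\tau>-g(y_1)$, and so they agree on this whole half line. But as $\tau\to-g(y_1)$ the first diverges while the second stays finite.

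Therefore $g'=0$, and $(\ln n)'-A'=(\ln|\dot a/a|)'=-g'/X$ vanishes. By continuity it vanishes wherever $\dot a\neq0$. Since $\dot a=n\beta(t)$ between branes, $\dot a\ne0$ at one $y$ implies the same at every $y$. Subtracting the first two of Eqs. (5) now gives:

**Result 1.** *An expanding solution with static moduli has $\rho+p=0$ on every brane.*

Thus the radiation solution of Refs. [4,5] has no exactly static completion. The obstructing term in Eq. (7) is quadratic in $g'$, and so is invisible at first order. We have not used the $G_{yy}$ equation. Result 1 therefore also covers the ad hoc stabilization considered in Ref. [4], now for any $y$ dependence of the Hubble constant.

## 3. Exact Relations Between The Branes

We now let all fields depend on time. For the rest of the paper we use Eqs. (1)-(5) with $k=0$, and assume:

(i) The $+$ plane has positive tension, $W_+>0$. Without 5-branes this only fixes the orientation of $y$.

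(ii) The solution is smooth between the branes, which are timelike and do not collide. A light ray sent across the orbifold from the $+$ plane reaches the $-$ plane and, if reflected there, returns.

Let $t$ be proper time on the $+$ plane, and let $\Gamma(t)$ be the return leg of the ray that arrives at time $t$. Quantities on brane $i$ are evaluated where $\Gamma(t)$ meets it, and $H_i$ is its Hubble constant in its own proper time. In this section we also suppose that

$$|H_+|<W_++\rho_+\tag{8}$$

during the round trip. This holds by an enormous margin in the Hubble era, since $W$ is of GUT size. No smallness is assumed in the bulk or on the other branes.

Between branes write $ds^2=-2e^\nu du\,dv+a^2d\vec x^{\,2}$, with $v$ increasing along $\Gamma$. The field equations include

$$A_{vv}+A_v^2-\nu_vA_v=-\tfrac16|\Phi_v|^2,\qquad A_{uv}+3A_uA_v=\tfrac16e^\nu U,\tag{9}$$

and the first of these with $v\to u$. Thus $e^{-\nu}a_v$ cannot increase with $v$, nor $e^{-\nu}a_u$ with $u$.

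At a brane, $A_v$ and $A_u$ are positive multiples of $H_i+A_\perp$ and $H_i-A_\perp$. By Eqs. (5) and (8), $A_v>0>A_u$ on the $+$ plane. The first inequality propagates backward along $\Gamma$. The second propagates forward along the rays that leave the $+$ plane during the round trip, and these reach every point of $\Gamma$. Both survive the crossing of a 5-brane toward smaller $y$, where $A_\perp$ increases and $H_i$ is continuous.

Hence $A$ increases along $\Gamma$ and may be used as its parameter. In particular $a_i\le a_+$. We may also define $\kappa>0$ by $\kappa^2=(\partial A)^2=-2e^{-\nu}A_uA_v$, which equals $A_\perp^2-H_i^2$ at a brane. Eqs. (9) give

$$\frac{d\kappa}{dA}=-2\kappa-\frac{U}{6\kappa}-\frac{\kappa}{12}|\Phi_A|^2 ,\tag{10}$$

where the subscript $A$ denotes the derivative along $\Gamma$. Now introduce

$$\chi=\phi-6A,\qquad \mu=\frac{V}{a^2}(W-\kappa).$$

Using Eqs. (2) and (10) with $dW/dA=-W\phi_A+\nabla W\cdot\psi_A$, one finds a sum of squares:

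$$\frac{d\mu}{dA}=\frac{V}{a^2}\left\{\frac{\kappa}{12}\chi_A^2+\frac{(W-\kappa)^2}{\kappa}+\frac{|\kappa\psi_A+6\nabla W|^2}{12\kappa}\right\}.\tag{11}$$

The branes contribute with the same sign. On the $-$ plane $\kappa\le A_\perp=W-\rho_-$, so $\mu\ge V_-\rho_-/a_-^2$. At a 5-brane $\kappa$ drops by at least as much as $A_\perp$, because $\partial\kappa/\partial A_\perp=A_\perp/\kappa\ge1$. Hence $[\mu]\ge V_i\rho_i/a_i^2$.

It follows that $\mu\ge0$, i.e. $W\ge\kappa$, on all of $\Gamma$. Eq. (10) then gives

$$\frac{d\ln(\kappa V)}{dA}=1-\frac{U}{6\kappa^2}-\frac{\chi_A^2+|\psi_A|^2}{12}\le0 .\tag{12}$$

Since $\kappa$ also drops at each 5-brane, $\kappa V\ge\kappa_+V_+$ on $\Gamma$. Finally, on the $+$ plane $\kappa^2=(W+\rho)^2-H^2$, so that $W-\kappa=H^2/(W+\rho+\kappa)-\rho$. Integrating Eq. (11) and keeping only its first square, we obtain:

**Result 2.** *Under (i), (ii) and Eq. (8),*

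$$\frac{H_+^2}{W_++\rho_++\kappa_+}\ \ge\ \sum_i\frac{V_i\,a_+^2}{V_+a_i^2}\,\rho_i+\frac{\kappa_+a_+^2}{12}\,I,\qquad I=\int_\Gamma\frac{\chi_A^2}{a^2}\,dA,\tag{13}$$

*where the sum runs over both planes and all 5-branes.*

Equality is attained. Take the vacuum bulk of the one modulus model, where $\chi$ is constant and $\kappa=W$, with an empty $-$ plane at rest. A $+$ plane carrying $s=-1$ dust satisfies Eqs. (5) if it moves with $H_+^2=2W_+\rho_++\rho_+^2$. This is a solution of the type studied in Ref. [9].

A second exact relation follows from $\Box\phi=-2U$ and $\Box A=-U/3$, which give $\Box\chi=0$. The form $a^3(\chi_vdv-\chi_udu)$ is therefore closed. Along a brane it equals $a^3\chi_\perp dt_i$, and $[\chi_\perp]=6(\rho+\sigma)$ by Eqs. (5). Stokes' theorem between two of the rays $\Gamma$ gives

$$P\equiv-\int_\Gamma a^3d\chi,\qquad \Delta P=6\sum_i\int a_i^3(\rho_i+\sigma_i)\,dt_i .\tag{14}$$

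The Schwarz inequality gives $(\chi_i-\chi_+)^2\le a_+^2I/2$ and $P^2\le a_+^8I/8$. The left side of Eq. (13) is at most $H_+^2/2\kappa_+$. Hence

$$(\chi_i-\chi_+)^2\le\frac{3H_+^2}{\kappa_+^2},\qquad H_+^2\ge2\kappa_+\rho_++\frac43\,\frac{\kappa_+^2P^2}{a_+^6},\tag{15}$$

where $W_+^2-H_+^2\le\kappa_+^2\le W_+^2$. The first inequality shows that slow expansion of the $+$ plane alone enforces the vacuum profile $V\propto a^6$ across the orbifold, with a relative error of order $H_+/W_+$.

## 4. Time Dependent Moduli

From here on, quantities without a brane label refer to the $+$ plane. By Eq. (13), $H$ cannot vanish when matter is present. We take $H>0$, use $A$ as the time variable, and write $x=d\phi/dA$. The $G_{yy}$ equation on the plane is

$$\dot H+2H^2+\tfrac1{12}|\dot\Phi|^2=A_\perp\big(A_\perp+(\ln n)_\perp\big)-\tfrac1{12}|\Phi_\perp|^2+\tfrac16U .$$

By Eqs. (5) the right side equals $W(\rho-3p+6\sigma)-\rho(\rho+3p)-3\sigma^2$. The terms quadratic in the matter are non-positive, so that exactly

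$$\frac{d\ln H}{dA}\le-2-\frac{x^2}{12}+\frac{W}{H^2}\sum_j(1+6s_j)\rho_j ,\tag{16}$$

with the sum over the dust on the $+$ plane. We call the Hubble era *lasting* if

$$a\to\infty,\qquad H/W\to0,\qquad w\to w_\infty>0 .\tag{17}$$

The last condition is automatic without shape moduli. In a lasting era Eq. (8) holds at late times and $\kappa V\to w_\infty$. There are two cases, according to the signs in Eq. (16).

### 4.1 No Species On The + Plane Has $s_j>-1/6$

This includes the couplings $s=-1$ and $s=-1/2$, and a $+$ plane without dust. Consider any interval of $N$ e-folds for which Eq. (8) holds. Eq. (16) and the Schwarz inequality give

$$\Delta\ln H^2\le-4N-\frac{(\Delta\phi)^2}{6N}.$$

Choose any dust species, of density $\rho_*$ and exponent $s$, on any brane $i$. By Eq. (13),

$$\Omega\equiv\frac{W}{H^2}\,\frac{V_i\,a^2}{Va_i^2}\,\rho_*\le1 .$$

With $N_i=\Delta A_i$ we have

$$\Delta\ln\Omega=\Delta\ln w-2\Delta\phi+2N-\Delta\ln H^2+(1+s)\Delta\phi_i-5N_i.$$

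If $L$ is the initial value of $\ln(1/\Omega)$, then $\Delta\ln\Omega\le L$, and therefore

$$\frac{(6N-\Delta\phi)^2}{6N}+(1+s)\Delta\phi_i-5N_i+\Delta\ln w\le L .\tag{18}$$

This bound is exact and holds over finite intervals.

In a lasting era, $a_i\le a$ gives $N_i\le N+O(1)$. Dropping $(\Delta\phi)^2/6N$ from Eq. (18), we find for any $s$

$$2\Delta\phi-(1+s)\Delta\phi_i\ge N-O(1).\tag{19}$$

If $s\le-1/6$ we can eliminate $\phi_i$, since Eq. (15) gives $\Delta\chi_i=\Delta\chi+O(1)$. Thus

$$(1+s)\Delta\phi_i-5N_i=(1+s)\Delta\chi_i+(1+6s)N_i\ge(1+s)\Delta\phi-5N-O(1).$$

With $\bar x=\Delta\phi/N$, Eq. (18) becomes

$$\tfrac16\bar x^2-(1-s)\bar x+1\le O(1/N).\tag{20}$$

Hence $\liminf\bar x$ is at least the smaller root of the left side.

### 4.2 The Largest Exponent On The + Plane Lies Between $-1/6$ And $1/2$

Call this exponent $s$. We assume a lasting era, and $s_j\ge-1$ on all branes, so that every term in Eq. (14) is non-negative. Define

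$$Y=\frac{a^3HV}{w_\infty},\qquad z=\frac PY,\qquad\Omega_j=\frac{w_\infty\rho_j}{VH^2},\qquad\bar\Omega=\sum_j\frac{1+s_j}{1+s}\,\Omega_j ,$$

where $j$ runs over the $+$ plane. Since $-1\le s_j\le s$, we have $0\le\bar\Omega\le\sum\Omega_j$ and $\sum(1+6s_j)\Omega_j\le(1+6s)\bar\Omega$.

Eq. (15) gives $2\sum\Omega_j+\frac43z^2\le1+o(1)$. Thus $\Omega_j\le1$ and $|z|\le1$ at late times. With $f(x)=1+x-x^2/12$, Eqs. (14)-(16) yield

$$\frac{d\ln Y}{dA}\le f(x)+(1+6s)\bar\Omega+o(1),\qquad\frac{dP}{dA}\ge6(1+s)\bar\Omega Y,\qquad\bar\Omega\le\tfrac12-\tfrac23z^2+o(1).\tag{21}$$

For the species with exponent $s$, $\Omega_jY^2$ is a constant multiple of $V^{1+s}a^3$. Hence

$$\ln Y\ge\tfrac12(1+s)\phi+\tfrac32A-O(1).\tag{22}$$

We now bound $Y$ from above. Put $\theta=(1+6s)/(6+6s)$, so that $0<\theta<4/9$. Since $P$ is non-decreasing, it is either never positive or eventually positive.

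Suppose first that $P\le0$ at all late times, and let $Z=Y-\theta P$. Eqs. (21) give $dZ/dA\le(f(x)+o(1))Y$, while $\zeta=Y/Z$ lies between $9/13$ and $1$. In this range

$$\max_x\Big\{\zeta f(x)-\tfrac56x\Big\}-\tfrac{13}{12}=\frac{(\zeta-1)(48\zeta-25)}{12\zeta}\le0 .$$

Hence $\ln Y\le\ln Z\le\frac{13}{12}A+\frac56\phi+o(A)$. Comparison with Eq. (22) gives

$$\liminf\frac\phi A\ge\frac5{4-6s}>1 .\tag{23}$$

Suppose next that $P>0$ eventually. Define the constants

$$\gamma=\frac{2-4s}{3+2s},\qquad z_*=\frac{2+2s}{3+2s},\qquad\Omega_*=\tfrac12-\tfrac23z_*^2=\frac{11+4s-4s^2}{6(3+2s)^2}.$$

Here $0<\gamma<1$ and $0<z_*<3/4$. Direct substitution gives $f(\gamma)=8\Omega_*$ and

$$f(\gamma)+(1+6s)\Omega_*=\frac{6(1+s)\Omega_*}{z_*}=\tfrac12(1+s)\gamma+\tfrac32\equiv c .\tag{24}$$

For a constant $\lambda>0$ let $\Lambda=(1+\lambda)\ln Y-\lambda\ln P$. By Eqs. (21),

$$\frac{d\Lambda}{dA}\le(1+\lambda)f(x)+\bar\Omega\Big(B-\frac Cz\Big)+o(1),\qquad B=(1+\lambda)(1+6s),\quad C=6\lambda(1+s).\tag{25}$$

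The function $G(z)=(\frac12-\frac23z^2)(B-C/z)$ is concave for $z>0$, with its maximum where $8Bz^3=C(3+4z^2)$. We place this maximum at $z_*$ by choosing

$$\frac{\lambda}{1+\lambda}=\frac{8\theta z_*^3}{3+4z_*^2},$$

which is possible because the right side lies between $0$ and $1$. Note that $G(z_*)\ge G(\sqrt3/2)=0$.

If $B\le C/z$, the second term in Eq. (25) is non-positive. Otherwise it is at most $G(z)+o(1)$ by Eqs. (21). In both cases it is at most $G(z_*)+o(1)$. The concave function $f$ lies below its tangent at $\gamma$, and Eq. (24) gives $(1+\lambda)f(\gamma)+G(z_*)=c$. Integrating Eq. (25),

$$\Lambda\le cA+(1+\lambda)\big(1-\tfrac16\gamma\big)(\phi-\gamma A)+o(A).$$

On the other hand $z\le1$ implies $\Lambda\ge\ln Y$, so Eqs. (22) and (24) give

$$\Lambda\ge cA+\tfrac12(1+s)(\phi-\gamma A)-O(1).$$

The coefficient of $\phi-\gamma A$ exceeds $5/6$ in the upper bound and is below $3/4$ in the lower bound. Therefore $\liminf\phi/A\ge\gamma$. By Eq. (23) this also holds when $P\le0$.

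### 4.3 The Growth Of The Volume

Collecting the two cases, define

$$\gamma(s)=\begin{cases}3(1-s)-\sqrt{9(1-s)^2-6},& s\le-\tfrac16,\\[4pt] \dfrac{2-4s}{3+2s},&-\tfrac16\le s<\tfrac12 .\end{cases}\tag{26}$$

This function is continuous and positive. For example, $\gamma(-1)=6-\sqrt{30}\simeq0.52$, $\gamma(-\frac12)\simeq0.73$ and $\gamma(0)=2/3$. We have shown:

**Result 3.** *Assume (i), (ii) and a lasting Hubble era. Then*

$$\liminf_{a_+\to\infty}\frac{\ln V_+}{\ln a_+}\ \ge\ \gamma(s)\tag{27}$$

*in each of the following cases:*

*(a) Some brane carries dust with exponent $s\le-1/6$, and no exponent on the $+$ plane exceeds $-1/6$.*

*(b) The largest exponent on the $+$ plane is $s$, with $-1/6<s<1/2$, and no exponent on any brane is below $-1$.*

The condition $H/W\to0$ need not be assumed in order to exclude settled moduli. If $V$ stays between positive bounds and $w\to w_\infty$, Eq. (16) gives $d(a^4H^2)/dA\le O(a)$. Then $H^2=O(a^{-3})$, and the era is automatically lasting. When all exponents lie in $[-1,1/2)$, either case (b) or Eq. (19) applies, and each contradicts bounded volumes. Thus:

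**Result 4.** *Let some brane carry dust, with $-1\le s_j<1/2$ for all species. There is no solution obeying (i) and (ii) in which the $+$ plane expands without limit, $w$ tends to a positive limit there, and every $V_i$ stays bounded and bounded away from zero.*

No tuning of the non-negative densities on the different branes, of the 5-branes, or of the bulk waves avoids this conclusion.

The drift is large already over a realistic matter era. Take the one modulus model without 5-branes, with the physical world on the $-$ plane as in Ref. [5], and the hidden matter as in Sec. 4.1. Suppose our gauge coupling, fixed by $V_-$, has the same value at both ends of the interval. Up to terms of order $H/W$, Eq. (15) gives $6N=6N_-+\Delta\phi$, and Eq. (18) becomes

$$\Delta\ln V_+\ \ge\ \frac{6N_-(N_--L)}{5N_-+L},\tag{28}$$

whatever the exponent of our own dust.

As an illustration, let the initial state obey the first order Friedmann equation of Ref. [4]. In our variables it says that the $\Omega$'s of all components add up to $\frac18\{1-(V_-/V_+)^{4/3}\}$. If our dust supplies half of this and $V_+=2V_-$, then $L\simeq3.3$. After $N_-=7$ e-folds, $V_+$ has grown more than fiftyfold. Newton's constant, which at this order is proportional to $V_-^{1/3}/(V_+^{4/3}-V_-^{4/3})$, has fallen more than a hundredfold. Time dependent moduli therefore do not restore the RWF cosmology, in which both couplings are constant.

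## 5. Remaining Possibilities

The second line of Eq. (26) is the exponent of Ellwanger's first order solution (Eqs. (3.23) and (3.24) of Ref. [6], for dust with $d=2s$). Result 3 shows that the growth rate of this special solution is a lower bound for all exact solutions in case (b). The exponent vanishes at $s=1/2$, the coupling at which his solution becomes static. This suggests that both the exponent and the threshold are optimal, although we have not constructed an exact solution that attains them. We do not claim that the first line of Eq. (26) is optimal.

Results 2-4 do not cover spatial curvature, masses that depend on the shape moduli, or 5-brane configurations in which neither plane has positive tension. They also do not cover non-perturbative potentials, which alter Eq. (2) or the brane tensions and were suggested as a remedy in Ref. [5]. Result 1 does apply in all these cases, provided the moduli vary across the bulk. Even a stabilized theory can then accommodate radiation or dust only if the moduli or the fifth dimension respond to the changing density.
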